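\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\OO{\mathcal{O}}
\def\<{\langle}
\def\>{\rangle}
\def\Mq{\tfrac{1}{q}M}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Diagonal splittings of toric varieties by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Payne's polyhedral criterion for diagonal splittings of toric varieties. Both sides of the criterion say that fractional lattice points can be rounded to lattice points without crossing the hyperplanes perpendicular to the rays of the fan. The proof needs no description of the space of all splittings, and applies to any fan over any nonzero base ring.
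\end{abstract}

\maketitle

\section{Introduction}

Let $M$ and $N$ be dual lattices, let $\Sigma$ be a fan in $N_\R$, not necessarily complete, and let $X$ be its toric variety over $\Z$, with dense torus $T$. Throughout, $q \geq 2$ is a fixed integer. The $q$-th power map of $T \times T$ extends to an endomorphism $F$ of $X \times X$. One says that $X$ is \emph{diagonally split at $q$} if there is a map of $\OO_{X \times X}$-modules
\[
\pi : F_* \OO_{X \times X} \rightarrow \OO_{X \times X}
\]
that is left inverse to $F^*$ and carries $F_* I_\Delta$ into $I_\Delta$, where $I_\Delta$ is the ideal sheaf of the diagonal.

The main theorem of \cite{Payne} decides when such a map exists, in terms of the primitive generators $v_\rho$ of the rays $\rho$ of $\Sigma$. Set
\[
\F_X = \{ u \in M_\R \ : \ |\<u, v_\rho\>| \leq 1 \mbox{ for every ray } \rho \}.
\]

\begin{theorem}[Payne] \label{main}
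The variety $X$ is diagonally split at $q$ if and only if every coset of $M$ in $\Mq$ meets the interior of $\F_X$.
\end{theorem}

\noindent This is \cite[Theorem~1.2]{Payne}, where the fan is assumed to be complete. We prove it by showing that each of the two conditions is equivalent to the existence of a map of sets of the following kind.

\begin{definition}
A rounding for $\Sigma$ is a map $r : \Mq \rightarrow M$ with two properties.
\begin{enumerate}
\item[(R1)] $r(0) = 0$, and $r(u + m) = r(u) + m$ for all $u \in \Mq$ and $m \in M$.
\item[(R2)] If $v = \pm v_\rho$ for some ray $\rho$, and $\<u, v\> \geq 0$, then $\<r(u), v\> \geq 0$.
\end{enumerate}
\end{definition}

\noindent A splitting gives a rounding by taking leading exponents, and a rounding gives a splitting by rounding the exponents of monomials. Neither step involves $\F_X$, which enters only as a bound on the rounding error $u - r(u)$.

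The original proof first determines all splittings of a toric variety. It chooses an equivariant structure on $F_*\OO$, finds an eigenbasis for $\Hom(F_*\OO, \OO)$ over the torus, matches the eigenvectors that extend with the fractional points inside the anticanonical polytope, and decides which of their linear combinations are splittings \cite[Section~4]{Payne}. Compatibility with the diagonal is then tested on generators of $F_* I_\Delta$. The proof here uses no equivariant structure, no basis of $\Hom(F_*\OO,\OO)$, and no generators of the ideal. Its only input is the definition of $X$ by affine charts.

\begin{remark}
Several ingredients come from \cite{Payne}. The idea of evaluating a splitting on $x^u y^{-u}$ and restricting to the diagonal is Payne's, and the splitting that we attach to a rounding is his $\pi_\Delta$, written in another way. The integrality argument in Proposition~\ref{error} is the counterpart of the one in \cite[Proposition~4.2]{Payne}. Rounding also appears in \cite[Section~2]{CHPTW}, where it is used to verify the polyhedral condition for unimodular configurations, and maps compatible with diagonals are built monomial by monomial for Hibi rings in \cite[Section~4]{PST}. Our contribution is to read a rounding directly from a splitting, which makes the classification of splittings unnecessary.
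\end{remark}

\begin{remark}
Theorems~1.3 and 1.4 of \cite{Payne}, on semidiagonals and Koszul rings, were stated as applications of the criterion. The toric variety of the Birkhoff polytope of $3 \times 3$ matrices is a counterexample to both; see \cite[Section~7]{CHPTW}. The criterion itself is not affected.
\end{remark}

The two most familiar ways of rounding account for the splittings in types $A$ and $B$ found in \cite[Section~3]{PayneRoots}.

\begin{example}
Take $M = \Z^n$. If each $v_\rho$ has the form $\pm e_i$ or $e_i - e_j$, then taking the floor of every coordinate is a rounding, because the floor function is nondecreasing and fixes zero. So $X$ is diagonally split at every $q$. When $q$ is odd there are no ties for the nearest integer, and passing to the nearest integer is both nondecreasing and compatible with negation. This gives a rounding even if vectors $\pm(e_i + e_j)$ also occur. For instance, the Hirzebruch surface $F_2$, with rays through $(\pm 1, 1)$ and $(0, \pm 1)$, is diagonally split at every odd $q$.
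\end{example}

\section{Preliminaries} \label{preliminaries}

Frobenius splitting originates in the work of Mehta and Ramanathan \cite{MR}, and Ramanan and Ramanathan used splittings of the diagonal to prove projective normality \cite{RR}. The standard reference is \cite{BK}. Since \cite{Payne}, the toric criterion has been extended to unions of subdiagonals by Chou, Hering, Payne, Tramel and Whitney \cite[Section~7]{CHPTW}, and to diagonal Cartier algebras of toric rings by Smolkin \cite[Section~6]{Smolkin} and by Page, Smolkin and Tucker \cite[Section~3]{PST}. These extensions all start from Payne's basis of $\Hom(F_*\OO, \OO)$. Achinger, Ilten and S\"u\ss{} recover the criterion within a general theory of splittings of varieties with a torus action, using the weight spaces of the same module \cite[Section~9]{AIS}. None of these results is used below.

\vspace{10pt}

We need only write out the definition of a diagonal splitting on the usual affine charts $U_\sigma$ \cite[Chapter~1]{Fulton}. Consider the group rings
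\[
A = \Z[M \times M] \ \subset \ B = \Z[\Mq \times \Mq],
\]
with monomials written $x^u y^w$. For cones $\sigma$ and $\tau$ of $\Sigma$, let $A_{\sigma,\tau} \subset A$ and $B_{\sigma,\tau} \subset B$ be spanned by the monomials with $u \in \sigma^\vee$ and $w \in \tau^\vee$. Then $A_{\sigma,\tau}$ is the coordinate ring of $U_\sigma \times U_\tau$. This chart is its own preimage under $F$, and $F^*$ multiplies exponents by $q$. Dividing exponents by $q$ therefore identifies the sections of $F_*\OO_{X \times X}$ on the chart with $B_{\sigma,\tau}$, and $F^*$ with the inclusion $A_{\sigma,\tau} \subset B_{\sigma,\tau}$. The zero cones give the chart $T \times T$, with rings $A$ and $B$.

All restriction maps between these charts are inclusions. Hence a module map $F_*\OO_{X \times X} \rightarrow \OO_{X \times X}$ is the same as an $A$-linear map $B \rightarrow A$ that takes each $B_{\sigma,\tau}$ into $A_{\sigma,\tau}$. The diagonal meets $U_\sigma \times U_\tau$ in a copy of $U_{\sigma \cap \tau}$, whose coordinate ring is a subring of $\Z[M]$. So the sections of $I_\Delta$ and of $F_* I_\Delta$ on the chart are those $f$ in $A_{\sigma,\tau}$ and in $B_{\sigma,\tau}$, respectively, with $f(x,x) = 0$.

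Thus $X$ is diagonally split at $q$ exactly when there is a map $\pi : B \rightarrow A$ such that
\begin{enumerate}
\item[(S1)] $\pi$ is $A$-linear and $\pi(1) = 1$;
\item[(S2)] $\pi(B_{\sigma,\tau}) \subset A_{\sigma,\tau}$ for all $\sigma, \tau \in \Sigma$;
\item[(S3)] if $f(x,x) = 0$, then $\pi(f)(x,x) = 0$.
\end{enumerate}

\section{Roundings}

We first compare roundings with the polyhedral condition.

\begin{proposition} \label{error}
The fan $\Sigma$ has a rounding if and only if every coset of $M$ in $\Mq$ meets the interior of $\F_X$.
\end{proposition}

\begin{proof}
The interior of $\F_X$ is defined by the inequalities $\<a, v\> < 1$, for $v = \pm v_\rho$.

Let $r$ be a rounding. We claim that the point $u - r(u)$ of the coset $u + M$ satisfies each of these inequalities. Fix $v = \pm v_\rho$. Translating $u$ by $M$ leaves $u - r(u)$ unchanged, and can change $\<u,v\>$ by any integer because $v$ is primitive. So we may assume that $0 \leq \<u,v\> < 1$. Then $\<r(u), v\> \geq 0$, and hence $\<u - r(u), v\> < 1$.

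Conversely, choose in each coset a point $a$ of the interior of $\F_X$, taking $a = 0$ in $M$ itself, and put $r(u) = u - a$ on that coset. Then (R1) holds. If $v = \pm v_\rho$ and $\<u,v\> \geq 0$, then $\<r(u), v\>$ is an integer greater than $-1$, which gives (R2).
\end{proof}

\section{Splittings and roundings}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{error}, it is enough to show that a map $\pi$ satisfying (S1)--(S3) exists if and only if $\Sigma$ has a rounding.

Suppose that $\pi$ is given, and order $M$ lexicographically with respect to some basis. For $u \in \Mq$, apply (S1) and (S3) to $x^u y^{-u} - 1$ to see that $\pi(x^u y^{-u})$ becomes $1$ on setting $y = x$. It must therefore contain a monomial of the form $x^m y^{-m}$, and we can define
\[
r(u) = \max \{ m \in M \ : \ x^m y^{-m} \mbox{ has nonzero coefficient in } \pi(x^u y^{-u}) \}.
\]
Since $\pi$ fixes $1$ and commutes with multiplication by $x^m y^{-m}$ for $m \in M$, and the order is translation invariant, $r$ satisfies (R1). If $\<u, v_\rho\> \geq 0$, then $x^u y^{-u}$ lies in $B_{\rho,0}$. By (S2), every monomial of its image lies in $A_{\rho,0}$, and so $\<r(u), v_\rho\> \geq 0$. Likewise, if $\<u, -v_\rho\> \geq 0$, then $x^u y^{-u}$ lies in $B_{0,\rho}$, and so $\<r(u), -v_\rho\> \geq 0$. This proves (R2).

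Now suppose that a rounding $r$ is given. Define an additive map $\pi : B \rightarrow A$ by
\[
\pi(x^u y^{-w}) =
\begin{cases}
x^{r(u)} y^{-r(w)} & \mbox{if } u - w \in M, \\
0 & \mbox{otherwise.}
\end{cases}
\]
Then (R1) gives (S1). The cones $\sigma^\vee$ and $-\tau^\vee$ are intersections of half spaces appearing in (R2), so $r$ preserves them, and this gives (S2). Finally, when $u - w \in M$ we have $r(u) - r(w) = u - w$, by (R1). Hence $\pi(f)(x,x)$ is obtained from $f(x,x)$ by deleting the terms whose exponents are not in $M$, and (S3) follows.
\end{proof}

\begin{remark}
The only property of the coefficient ring used above is that $1 \neq 0$. Theorem~\ref{main} therefore holds, with the same proof, over every nonzero commutative ring. Over the field with $p$ elements, with $q = p$ prime, it is the criterion for a diagonal Frobenius splitting in the classical sense.
\end{remark}

\end{document}
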